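\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\clip}[1]{\langle #1\rangle}

\title{Envy-Free Cake-Cutting for Six Strongly Hungry Agents,\\ and Tight Bounds for Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many queries are needed to find an $\eps$-envy-free division of a cake into connected pieces? Recent work gives polylogarithmic bounds for up to five agents and a polynomial lower bound for seven, leaving six open. We give a randomized algorithm for six agents with monotone Lipschitz valuations that grow at rate at least $\gamma$. It uses $\gamma^{-O(1)}\log^4(1/\eps)$ value queries in expectation. The seven-agent lower bound holds for constant $\gamma$, so in this regime six is exactly the largest number of agents that admits an efficient algorithm.

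With no assumption on the growth rate, we also determine the value-query complexity for at most five agents. It is $\Theta(\log^2(1/\eps))$ for four and five agents, improving on $O(\log^3(1/\eps))$, and $\Theta(\log(1/\eps))$ for three.
\end{abstract}

\section{Introduction}

In the cake-cutting problem, $n$ agents with different preferences share the interval $[0,1]$. We ask that each agent receive one subinterval, that the whole cake be handed out, and that nobody prefer another agent's share. Such allocations exist under mild assumptions~\cite{Str80,Woo80,Su99}, but no finite query protocol finds them exactly for three or more agents~\cite{Str08}. The natural relaxation is $\eps$-envy-freeness:
\[ v_i(A_i)\ge v_i(A_j)-\eps\qquad\text{for all agents } i,j. \]

We use the model of Hollender and Rubinstein~\cite{HR}, where valuations are monotone and Lipschitz and a query returns the value of an interval. An algorithm is efficient if its number of queries is polynomial in $\log(1/\eps)$. The known bounds are $O(\log^2(1/\eps))$ for three agents~\cite{DQS} and $O(\log^3(1/\eps))$ for four~\cite{HR}. Filos-Ratsikas, Hollender, Latifian and Tyrovolas~\cite{FHLT}, and independently Mackenzie and Suzuki~\cite{MS}, recently obtained $O(\log^3(1/\eps))$ for five.

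Mackenzie and Suzuki also prove that, for each fixed $n\ge7$, randomized protocols need $\Omega(\eps^{-1/3})$ queries in expectation. This holds even if cut queries are allowed and the valuations are additive, with densities bounded above and below by positive constants depending only on $n$. They leave six agents open.

\paragraph{Our contribution.}
A valuation is \emph{$\gamma$-strongly hungry} if extending an interval by length $d$ raises its value by at least $\gamma d$.

\begin{theorem}\label{thm:six}
For six agents with $1$-Lipschitz, $\gamma$-strongly hungry valuations, there is a randomized algorithm that always returns a complete connected $\eps$-envy-free allocation and makes $\gamma^{-O(1)}\log^4(1/\eps)$ value queries in expectation.
\end{theorem}

Together with the lower bound of~\cite{MS}, this locates the threshold exactly for valuations with constant $\gamma$, and in particular for additive valuations with densities between two positive constants. Efficient randomized algorithms exist for all such classes if and only if $n\le6$.

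Our second result needs no hungriness.

\begin{theorem}\label{thm:tight}
For monotone $1$-Lipschitz valuations, the value-query complexity of finding a complete connected $\eps$-envy-free allocation is $\Theta(\log(1/\eps))$ for $n\in\{2,3\}$ and $\Theta(\log^2(1/\eps))$ for $n\in\{4,5\}$. The algorithms are deterministic. The lower bounds hold for randomized algorithms with success probability $2/3$.
\end{theorem}

The case $n=2$ is known. The other three upper bounds each save a logarithmic factor.

We do not settle six agents for \emph{all} monotone valuations. The usual perturbation gives $\gamma\approx\eps$, and then the bound of Theorem~\ref{thm:six} is no longer polylogarithmic. Whether the dependence on $1/\gamma$ can be made polylogarithmic remains open.

\subsection{Technical Overview}

\paragraph{Six agents.}
We encode envy-free divisions as zeros of a Lipschitz map $F\colon\RR^5\to\RR^5$ of nonzero degree. Zeros of such maps are hard to find in general. However, if the approximate zeros form a one-dimensional set, then a random hyperplane meets that set in few places at every scale. We can then compute the degree on each side of the hyperplane cheaply and run a binary search.

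Draw an arc from piece $j$ to piece $k$ when the owner of $j$ is nearly indifferent between them. If this digraph is strongly connected, a counting argument shows that one cut determines all the others. This is where we use that there are only six pieces. If it is not strongly connected, there is slack between its components. We use the slack to add a steep sawtooth to $F$, which pins down the left endpoint of the first piece of each component. Again at most one degree of freedom remains.

\paragraph{Five agents.}
The algorithm of~\cite{FHLT} searches for an anchor cut and, for each anchor, spends $O(\log^2(1/\eps))$ queries finding four lengths. We find them with $O(\log(1/\eps))$ queries. A constant number of queries produces one short interval for each length, and at least one of the four intervals is correct. Multiplicative weights turn this into a search.

\paragraph{The lower bound.}
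We build four-agent instances in which two cuts must lie on a hidden curve. Reaching the curve takes one binary search, and reveals only the direction in which the solution lies along it.

\subsection{Related work}

\paragraph{Cut queries.}
For additive valuations in the Robertson--Webb model, which also allows cut queries, the best bounds are $O(\log(1/\eps))$ for three and four agents, $O(\log^2(1/\eps))$ for five, and $O(1/\eps)$ for six~\cite{BN,MS}. Our lower bound concerns value queries and non-additive valuations, so it is consistent with these.

\paragraph{Techniques.}
Shortest paths in the envy graph of a welfare-maximizing assignment are a standard description of envy-free prices~\cite{Leo83,Ara95,HS19}. Bisection guided by topological degree is also classical~\cite{Kea79}, and planar versions appear in~\cite{DQS,MS}. Our five-agent algorithm keeps the anchor construction of~\cite{FHLT}, and its elimination step adapts their uniqueness argument. The reweighting is borrowed from noisy binary search~\cite{BZ74}. The hidden curve is modelled on the herringbone lower bound for Tarski fixed points~\cite{EPRY}.

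\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, use $\norm{\cdot}$ for the supremum norm, and take logarithms in base two. Agent $i$ has a value $v_i(a,b)\in[0,1]$ for each interval $[a,b]\subseteq[0,1]$, with $v_i(a,b)=0$ when $a\ge b$. Values are monotone under inclusion. A query returns one value, and only queries are counted.

\paragraph{Normalization.}
We assume $|v_i(a,b)-v_i(a',b')|\le|a-a'|+|b-b'|$. A Lipschitz constant $L$ is handled by dividing both the values and $\eps$ by $L$.

\paragraph{Hungriness.}
Replacing $v_i(a,b)$ by $(1-\gamma)v_i(a,b)+\gamma(b-a)$ for $a\le b$ makes it $\gamma$-strongly hungry and changes envy by at most $2\gamma$.

We extend a $\gamma$-strongly hungry valuation to all $a,b\in\RR$ by the formula
\[ v_i(\bar a,\bar b)+(b-a)-\max(\bar b-\bar a,0), \]
where $\bar a,\bar b$ are the nearest points of $[0,1]$. We keep the name $v_i$. Now increasing $b$, or decreasing $a$, by $d$ always raises the value by between $\gamma d$ and $d$.

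For $x\in\RR^{n-1}$, put $x_0=0$ and $x_n=1$, and let $P_j$ be the piece from $x_{j-1}$ to $x_j$. Its length may be negative. Some piece is worth at least $\gamma/n$ to everyone, while a piece of nonpositive length has nonpositive value. Hence:
\begin{equation}\label{eq:genuine}
\text{if some assignment at $x$ has envy below $\gamma/n$, then $0<x_1<\dots<x_{n-1}<1$.}
\end{equation}

\begin{lemma}\label{lem:pad}
For fixed $n\ge2$, the problem for $n$ monotone agents with accuracy $\eps$ reduces, query for query, to the problem for $n+1$ monotone agents with accuracy $\Omega(\eps)$.
\end{lemma}

\begin{proof}
Make the valuations $\gamma$-strongly hungry with $\gamma=\eps/4$, and let $\eta=\gamma/(2n+2)$. On the cake $[0,2]$, add an agent whose value for $I$ is the length $\lambda(I)$ of $I\cap[1,2]$. Old agent $i$ values $I$ at $v_i(I\cap[0,1])$ plus a bonus $8\max(\lambda(I)-3/4,0)$.

Consider an $\eta$-envy-free allocation. A piece with a positive bonus must belong to the new agent. Each old agent values some piece above $\eta$, so her own piece overlaps $[0,1]$ in positive length. The new agent's piece has $\lambda>0$, so it is the last piece. It cannot contain $[1,2]$, since it would then be worth at least $2$ to the old agents. Their pieces therefore cover $[0,1]$, with envy at most $\eta+2\gamma\le\eps$ for the original valuations. Rescaling by constants restores the normalization.
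\end{proof}

\section{Existence Proof for Six Agents}

In this section and the next, there are six $\gamma$-strongly hungry agents, and $O_\gamma$ hides factors polynomial in $1/\gamma$. Existence is classical. What we need is a proof of it whose approximate solutions are sparse, as in part~(iii) below.

\begin{theorem}\label{thm:map}
Let $K=480(8/\gamma)^5$. There is a $K$-Lipschitz map $F\colon\RR^5\to\RR^5$, which can be evaluated with $36$ queries, with the following properties.
\begin{enumerate}
\item[(i)] If $\norm{F(x)}\le\eta$, then some assignment of the pieces at $x$ is $\eta$-envy-free.
\item[(ii)] On the boundary of $[0,1]^5$ we have $\norm{F}\ge\gamma/6$, and the Brouwer degree of $F$ on this cube is $\pm1$.
\item[(iii)] Let $\eta\le\Delta$ be powers of two. In any cube of side $\Delta$, the points with $\norm{F(x)}\le\eta$ can be covered by $O_\gamma\big((\Delta/\eta)(1+\log(\Delta/\eta))^2\big)$ cubes of side $\eta$.
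\end{enumerate}
\end{theorem}

We begin by defining $F$. At $x$, choose an assignment $\pi$ maximizing the welfare $\sum_j v_{\pi(j)}(P_j)$. Give the arc $j\to k$ the weight
\[ \sigma_{jk}=v_{\pi(j)}(P_j)-v_{\pi(j)}(P_k). \]
By optimality, no cycle has negative weight. Let $D_{jk}$ be the least weight of a path from $j$ to $k$, with $D_{jj}=0$. These numbers obey the triangle inequality.

\begin{lemma}
$D_{jk}$ does not depend on the choice of $\pi$, and is $24$-Lipschitz in $x$.
\end{lemma}

\begin{proof}
For $j\ne k$, replace $P_j$ by a second copy of $P_k$. An assignment of the new collection is obtained from $\pi$ by moving owners along a path from $j$ to $k$ and along cycles. So $D_{jk}$ is the optimal welfare of the old collection minus that of the new one. Each of these is $12$-Lipschitz.
\end{proof}

For $j=2,\dots,6$, define
\[ p_j=\min_{k<j}D_{jk},\qquad q_j=\min_{k<j}D_{kj},\qquad w_j=\max(p_j+q_j,0). \]
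Informally, $w_j$ is the slack between piece $j$ and the earlier pieces.

Next we define a sawtooth of height $w$. For $w>0$, let $h=h(w)$ be the least integer power of two with $h\ge w$, let $f=\operatorname{dist}(z,2h\ZZ)$, and set
\[ g(z,w)=\min(f,\,2w-f). \]
Put $g(z,0)=h(0)=0$. Then $0\le g(z,w)\le w$. As $w$ decreases to $h/2$, the value $g(z,w)$ tends to $\operatorname{dist}(z,h\ZZ)=g(z,h/2)$. Hence $g$ is continuous, $1$-Lipschitz in $z$ and $2$-Lipschitz in $w$. The five coordinates of our map are
\[ F_j(x)=p_j-q_j+\tfrac13\,g(Kx_{j-1},w_j),\qquad j=2,\dots,6. \]
Its Lipschitz constant is at most $48+(K+96)/3\le K$.

\begin{lemma}\label{lem:near}
There is an absolute constant $c$ such that, whenever $\norm{F(x)}\le\eta$:
\begin{enumerate}
\item[(a)] $\sigma_{jk}\ge D_{jk}\ge-\eta$ for all $j,k$;
\item[(b)] if $t\ge\max(w_j,\eta)$, then $j$ is in the same strongly connected component as some $k<j$, in the digraph of arcs with $|\sigma|\le ct$.
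\end{enumerate}
\end{lemma}

\begin{proof}
Suppose inductively that $D_{kk'}\ge-\eta$ for $k,k'<j$. The triangle inequality gives $p_j+q_j\ge-\eta$, so $w_j-\eta\le p_j+q_j\le w_j$. Also $|p_j-q_j|\le w_j/3+\eta$. Therefore
\begin{equation}\label{eq:pq}
w_j/3-\eta\ \le\ p_j,\,q_j\ \le\ w_j+\eta.
\end{equation}
The lower bound completes the induction and proves~(a).

For~(b), let $\hat D=D+2\eta$. This is nonnegative and obeys the triangle inequality. By~\eqref{eq:pq}, the numbers $p_j+2\eta$ and $q_j+2\eta$ are within a factor $3$ of each other.

We claim that $\hat D_{kj}\le\kappa_r\hat D_{jk}$ for all $j,k\le r$, where $\kappa_1=1$ and $\kappa_r=4\kappa_{r-1}+3$. Take $k<r$. Some $k'<r$ has $\hat D_{k'r}\le3\hat D_{rk}$. Then $\hat D_{k'k}\le4\hat D_{rk}$, and by induction $\hat D_{kk'}\le4\kappa_{r-1}\hat D_{rk}$. Thus $\hat D_{kr}\le\kappa_r\hat D_{rk}$. Reversing all arcs gives the other inequality and proves the claim.

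Now~\eqref{eq:pq} gives $k<j$ with $\hat D_{jk}\le4t$, and so $\hat D_{kj}\le4\kappa_6t$. The corresponding shortest paths have at most five arcs, each of weight at least $-\eta$. Every arc on them therefore has $|\sigma|\le(4\kappa_6+4)t$.
\end{proof}

The next lemma bounds the freedom left by a system of near-indifferences. Fix an assignment $\pi$ and a loopless digraph $H$ on $[6]$. Call $x$ \emph{$t$-tight} if $|v_{\pi(j)}(P_j)-v_{\pi(j)}(P_k)|\le t$ for every arc $j\to k$ of $H$. A \emph{leader} is the smallest vertex of a strongly connected component.

\begin{lemma}\label{lem:rigid}
Let $J\subseteq[5]$ contain $j-1$ for every leader $j>1$. There is a set $E\subseteq[5]$, with $|E|\le1$ and with $E=\emptyset$ if $|J|\ge3$, such that for all $t>0$ and all $t$-tight $x,y$,
\[ \norm{x-y}\le(8/\gamma)^5\Big(t+\max_{k\in J\cup E}|x_k-y_k|\Big). \]
\end{lemma}

\begin{proof}
Say that agent $\pi(j)$ \emph{sees} piece $j$ and its out-neighbours in $H$. We choose $E$ as follows.
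\begin{itemize}
\item If $|J|\ge3$, let $E=\emptyset$. If $|J|\in\{1,2\}$, choose $E$ so that $J\cup E$ contains $\{1,3\}$, $\{2,4\}$ or $\{3,5\}$. Either way, $[5]\setminus(J\cup E)$ contains at most one pair of consecutive integers.
\item If $J=\emptyset$, then $H$ is strongly connected. Let $E=\{1\}$ if some agent sees two of $P_1,P_2,P_6$, and $E=\{2\}$ otherwise.
\end{itemize}

Suppose the inequality fails. Let $M=8/\gamma$ and $\tau_0=t+\max_{k\in J\cup E}|x_k-y_k|$. The largest of the five numbers $|x_k-y_k|$ exceeds $M^5\tau_0$. So one of the five intervals $(M^r\tau_0,M^{r+1}\tau_0]$, $0\le r\le4$, contains none of them. Write this interval as $(\tau,M\tau]$. Let $s_k$ be the sign of $y_k-x_k$ if $|y_k-x_k|>M\tau$, and $0$ otherwise. Then $s\ne0$, while $s_k=0$ for $k\in J\cup E\cup\{0,6\}$.

Call $P_j$ \emph{growing} if $s_j>s_{j-1}$, \emph{shrinking} if $s_j<s_{j-1}$, and \emph{still} if $s_j=s_{j-1}=0$. These are the three \emph{classes}. The remaining pieces, with $s_j=s_{j-1}\ne0$, are \emph{sliding} and belong to no class. Since $s$ begins and ends at zero, some piece grows and some piece shrinks.

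From $x$ to $y$, a growing piece gains at least $7\tau$ for every agent and a shrinking piece loses at least $7\tau$. A still piece changes by at most $2\tau$. By tightness, an agent's changes in value for two pieces that she sees differ by at most $4t\le4\tau$. So \emph{no agent sees two different classes}.

Suppose a component of $H$ meets at least two classes. For each class that it meets, some arc $j\to k$ of the component enters that class from outside it. The owner of $j$ sees both pieces, so $P_j$ is sliding. Different classes give different sliding pieces. Thus:
\begin{equation}\label{eq:classes}
\text{a component meeting $r\ge2$ classes contains at least $r$ sliding pieces.}
\end{equation}

\emph{Case $J\ne\emptyset$.} At most one piece slides. Let $a$ be the first index with $s_a\ne0$. By swapping $x$ and $y$, assume $s_a=1$. Let $b>a$ be the first later index with $s_b\ne1$, so that $P_b$ shrinks. The leader $j\le b$ of its component has $s_{j-1}=0$, which forces $j\le a$. Hence $P_j$ is still or growing. This contradicts~\eqref{eq:classes}.

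\emph{Case $J=\emptyset$ and $E=\{1\}$.} Here $P_1$ is still, so all three classes occur. By~\eqref{eq:classes}, three pieces slide, and they must be $P_3,P_4,P_5$. Then $P_1,P_2,P_6$ lie in three different classes, although some agent sees two of them.

\emph{Case $J=\emptyset$ and $E=\{2\}$.} Only $P_4$ and $P_5$ can slide. By~\eqref{eq:classes}, both do, and no piece is still. So $s_1\ne0$ and $s_3=s_4=s_5\ne0$. Consequently $P_1,P_2$ are in opposite classes, and so are $P_3,P_6$. The class of $P_6$ is therefore $\{P_j,P_6\}$ for some $j\in\{1,2\}$.

By the argument for~\eqref{eq:classes}, the owner of one sliding piece sees the other class. So do the two owners of that class. At most three agents therefore see $P_j$ or $P_6$. By strong connectivity, every piece is seen by at least two agents. Hence some agent sees both $P_j$ and $P_6$, contrary to the choice of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
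Part~(i) is Lemma~\ref{lem:near}(a).

\emph{Part (ii).} The boundary estimate follows from~(i) and~\eqref{eq:genuine}. Deform every valuation linearly into the length function. All intermediate valuations are $\gamma$-strongly hungry, so no zero crosses the boundary and the degree is unchanged.

For the length function, write $\ell_j=x_j-x_{j-1}$. Then $D_{jk}=\ell_j-\ell_k$ and $w_j=0$, so
\[ F_j=2\ell_j-\max_{k<j}\ell_k-\min_{k<j}\ell_k. \]
In the coordinates $\ell_j-\ell_1$, this is a triangular homeomorphism of $\RR^5$. It vanishes at the equal division, so its degree is $\pm1$.

\emph{Part (iii).} The \emph{profile} of $x$ is the vector with entries $t_j=\min(\Delta,\max(\eta,h(w_j)))$, for $j=2,\dots,6$. Fix a profile, and let $X$ be the set of points with this profile and with $\norm{F}\le\eta$. Sort the entries as $T_1\ge\dots\ge T_5$, and put $T_0=\Delta$ and $T_6=\eta$.

We claim that, for $0\le r\le5$, the part of $X$ in any cube of side $T_r$ is covered by $O_\gamma(T_r/T_{r+1})$ cubes of side $T_{r+1}$, and by $O_\gamma(1)$ such cubes if $r\ge3$.

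We may assume $T_r>T_{r+1}$. Let $A=\{j:t_j\ge T_r\}$, so $|A|=r$. On $X$ we have $h(w_j)\ge T_r$ for $j\in A$, and $w_j\le T_{r+1}$ for the other $j\ge2$. The \emph{type} of $x\in X$ consists of:
\begin{itemize}
\item the assignment $\pi$, and the digraph $H$ of arcs with $|\sigma|\le cT_{r+1}$;
\item for each $j\in A$, the number $h=h(w_j)$, the integer $\lfloor Kx_{j-1}/h\rfloor$, and which term attains the minimum defining $g(Kx_{j-1},w_j)$.
\end{itemize}
For $j\in A$, the value $w_j$ exceeds $T_r/2$ and varies by $O(T_r)$ over the cube. So $h$ takes $O(1)$ values, and the integer part takes $O(K)$ values. There are thus $O(K^5)$ types in the cube.

Let $x,y$ have the same type, and let $j\in A$. Their sawtooth terms are given by one affine formula, with slope $\pm K$ in the coordinate $j-1$ and slope $0$ or $2$ in $w_j$. Both $w_j$ and $p_j-q_j$ are $48$-Lipschitz, and $|F_j(x)-F_j(y)|\le2\eta$. It follows that
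\[ K|x_{j-1}-y_{j-1}|\le6\eta+240\norm{x-y}. \]
By Lemma~\ref{lem:near}(b), every leader of $H$ other than $1$ belongs to $A$. Apply Lemma~\ref{lem:rigid} with $J=\{j-1:j\in A\}$ and $t=cT_{r+1}$. Our choice of $K$ lets us absorb the term $240\norm{x-y}/K$ into the left-hand side, which gives
\[ \norm{x-y}\le O_\gamma\Big(T_{r+1}+\sum_{k\in E}|x_k-y_k|\Big). \]
If $E=\emptyset$, as happens for $r\ge3$, the type has diameter $O_\gamma(T_{r+1})$. Otherwise, cut the range of the single coordinate in $E$ into intervals of length $T_{r+1}$. This proves the claim.

Applying the claim for $r=0,\dots,5$ covers the part of $X$ in the given cube by $O_\gamma(\Delta/T_3)$ cubes of side $\eta$. The number of profiles with $T_3=2^a\eta$ is $O((1+\log(\Delta/\eta))^2(a+1)^2)$. Since $\sum_a(a+1)^22^{-a}$ converges, part~(iii) follows.
\end{proof}

\section{An Efficient Algorithm for Six Agents}

We may assume $\eps<\gamma/6$, by replacing $\eps$ with $\min(\eps,\gamma/7)$. By Theorem~\ref{thm:map}(i) and~\eqref{eq:genuine}, it is enough to find $x$ with $\norm{F(x)}\le\eps$. The algorithm stops as soon as it evaluates $F$ at such a point. Write $\Lambda=\log(K/\eps)$.

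A dyadic cube of side $\delta$ is \emph{settled} if $F$ has been evaluated at its centre $z$ and $\norm{F(z)}>K\delta$. Unless the algorithm stops, every evaluated cube of side at most $\eps/K$ is settled.

\begin{lemma}\label{lem:degree}
If settled cubes cover the boundary of a box, then the answers received so far determine the degree of $F$ on that box.
\end{lemma}

\begin{proof}
Extend the known values of $F$ to a $K$-Lipschitz map $\tilde F$, one coordinate at a time. On a settled cube, both $F$ and $\tilde F$ take values in the ball of radius $K\delta/2$ about $F(z)$. This ball avoids the origin. The linear homotopy between the two maps therefore has no zero on the boundary, and their degrees agree.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $B\subseteq[0,1]^5$ be a box. Choose a hyperplane perpendicular to its longest side, uniformly from the middle third of that side. With $O_\gamma(\Lambda^3)$ queries in expectation, we either stop or cover the resulting cross-section of $B$ by settled cubes.
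\end{lemma}

\begin{proof}
Let the longest side lie in $(\Delta/2,\Delta]$, with $\Delta$ a power of two. Evaluate the $O(1)$ dyadic cubes of side $\Delta$ that meet the cross-section. Whenever a cube is not settled, recurse on those of its children that meet the cross-section. Only $O(\Lambda)$ scales occur. The cost is proportional to one plus the number of unsettled cubes visited.

Fix a scale $\delta$. Consider all dyadic cubes of side $\delta$ that meet $B$ and have $\norm{F}\le K\delta$ at their centre. This family does not depend on the hyperplane.

If $2K\delta>\Delta$, the family has $O(K^5)$ members. Otherwise, apply Theorem~\ref{thm:map}(iii) with $\eta\in[K\delta,2K\delta)$. Each covering cube holds $O(K^5)$ centres, so the family has $O_\gamma(\Lambda^2\Delta/\delta)$ members. The hyperplane meets each member with probability at most $6\delta/\Delta$. The expected cost is therefore $O_\gamma(\Lambda^2)$ per scale.
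\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We maintain a box of nonzero degree whose boundary is covered by settled cubes. Start with $[0,1]^5$. By Theorem~\ref{thm:map}(ii), cubes of side less than $\gamma/(9K)$ that meet its boundary are settled once evaluated. So this first cover costs $O_\gamma(1)$ queries.

Split the current box using Lemma~\ref{lem:slice}, and compute the degrees of the two parts using Lemma~\ref{lem:degree}. Degree is additive, so we can keep a part of nonzero degree.

Every five splits shrink the longest side by a factor of at least $3/2$. After $O(\Lambda)$ splits, it is at most $\eps/K$. The box contains a zero of $F$, so its centre has $\norm{F}\le\eps$. The expected total cost is $O_\gamma(\Lambda^4)=\gamma^{-O(1)}\log^4(1/\eps)$.
\end{proof}

With cut queries, the densities only need to be comparable to one another.

\begin{corollary}
Suppose six agents have normalized additive valuations whose densities satisfy $f_i\le\rho f_k$ for all $i,k$, with $\rho$ known. Then $\rho^{O(1)}\log^4(1/\eps)$ Robertson--Webb queries suffice in expectation.
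\end{corollary}

\begin{proof}
Reparametrize the cake by the first agent's measure. One cut query translates a point back to the original cake. All densities now lie in $[1/\rho,\rho]$, so Theorem~\ref{thm:six} applies with $\gamma=\rho^{-2}$ and accuracy $\eps/\rho$.
\end{proof}

\section{Optimal Algorithms for at Most Five Agents}

We now prove the upper bounds in Theorem~\ref{thm:tight}. Throughout, we make the valuations $\gamma$-strongly hungry with $\gamma=\eps/4$ and aim for envy below $\gamma/5$.

We first recall the construction of~\cite{FHLT}. Given an anchor $m\in[0,1]$ and lengths $\ell\in\RR_{\ge0}^4$, let
\[ Q_1=[0,\ell_1],\quad Q_2=[m-\ell_2,m],\quad Q_3=[m,m+\ell_3],\quad Q_4=[1-\ell_4,1]. \]
The tuple $\ell$ is \emph{maximal} if $\ell_1+\ell_2\le m$ and $\ell_3+\ell_4\le1-m$, with at least one equality. It is \emph{$\delta$-robust} if any four of the five agents can share these pieces with envy at most $\delta$.

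\begin{proposition}[{\cite[Section 3]{FHLT}}]\label{prop:fhlt}
Let five agents be $\gamma$-strongly hungry.
\begin{enumerate}
\item[(a)] For each $m$ there is a unique maximal $0$-robust tuple $\ell^*(m)$. The graph joining each agent to her favourites among its four pieces is connected.
\item[(b)] Every maximal $\delta$-robust tuple is within $3\gamma^{-3}\delta$ of $\ell^*(m)$.
\item[(c)] The map $\ell^*$ is $13\gamma^{-3}$-Lipschitz.
\end{enumerate}
\end{proposition}

Fix $m$, and let $u_{ij}(z)$ be agent $i$'s value for $Q_j$ when it has length $z$. Call a box $\prod_{j=1}^4[a_j,b_j)$ \emph{plausible} if it contains a maximal tuple and, for every nonempty proper $S\subset[4]$, at least $|S|+1$ agents satisfy
\begin{equation}\label{eq:plausible}
\max_{j\in S}u_{ij}(b_j)>\max_{k\notin S}u_{ik}(a_k).
\end{equation}
Any box containing $\ell^*(m)$ is plausible, because robustness requires at least $|S|+1$ agents with a favourite in $S$.

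\begin{lemma}\label{lem:plausible}
Two plausible boxes cannot have disjoint ranges in all four coordinates.
\end{lemma}

\begin{proof}
Suppose they do. Let $S$ be the set of coordinates in which the first box lies below the second. Both boxes contain maximal tuples, so $S$ is nonempty and proper.

At least $|S|+1$ agents satisfy~\eqref{eq:plausible} for the first box and $S$. At least $5-|S|$ satisfy it for the second box and the complement of $S$. Some agent $i$ does both. Using primes for the second box,
\[ \max_{j\in S}u_{ij}(b_j)>\max_{k\notin S}u_{ik}(a_k)\ge\max_{k\notin S}u_{ik}(b'_k)>\max_{j\in S}u_{ij}(a'_j)\ge\max_{j\in S}u_{ij}(b_j), \]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:inner}
Given $m$ and $\delta\in(0,1)$, we can approximate $\ell^*(m)$ within $\delta$ using $O(\log(2/(\gamma\delta)))$ queries.
\end{lemma}

\begin{proof}
Let $\eta$ be the largest power of two that is at most $\gamma^6\delta/48$. Split $[0,2)$ into $N=2/\eta$ half-open cells. For each coordinate $j$, keep a probability distribution $\mu_j$ on the cells, initially uniform. The \emph{true cell} of coordinate $j$ is the one containing $\ell^*_j(m)$.

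Run $R=4\log N$ rounds, each as follows.
\begin{enumerate}
\item For each $j$, group the cells into $O(1)$ intervals, each being a single cell or having $\mu_j$-weight at most $1/64$. Query every $u_{ij}$ at their endpoints.
\item Choose a plausible box $\prod_jI_j$ made of these intervals.
\item Replace each $\mu_j$ by the average of $\mu_j$ and $\mu_j(\,\cdot\mid I_j)$.
\end{enumerate}
By Lemma~\ref{lem:plausible}, some $I_j$ contains its true cell. Call the round \emph{exact} if some $I_j$ equals its true cell.

Consider the product of the weights of the four true cells. It starts at $N^{-4}=2^{-R}$ and never exceeds $1$. In any round, each factor is multiplied by at least $1/2$. In a round that is not exact, one factor is multiplied by at least $32$. If $e$ rounds are exact, then $4^{R-e}16^{-e}\le2^R$, so $e\ge R/6$. Hence, for some $j$, the true cell is chosen as $I_j$ in at least $R/24$ rounds. At most $96$ pairs of a coordinate and a cell are chosen this often.

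We finish by propagating along a tree, as in~\cite{FHLT}. Try each of these pairs, together with each spanning tree on $[4]$ whose edges are labelled by agents. Set the chosen coordinate to the left end of its cell. Along an edge $jk$ labelled $i$, solve $u_{ik}(\ell_k)=u_{ij}(\ell_j)$ for $\ell_k\in[-1,2]$ to precision $\eta$ by bisection, discarding the attempt if there is no solution. Finally, move to a nearest maximal tuple and test whether it is $16\eta\gamma^{-3}$-robust. All of this costs $O(\log N)$ queries.

By Proposition~\ref{prop:fhlt}(a), some labelled tree consists of exact indifferences at $\ell^*(m)$. With this tree and a true cell, each edge turns an error $d$ into an error of at most $d/\gamma+\eta$. The error is thus at most $4\eta\gamma^{-3}$ before the final move and $8\eta\gamma^{-3}$ after it, so the test succeeds. By Proposition~\ref{prop:fhlt}(b), any tuple passing the test is within $48\eta\gamma^{-6}\le\delta$ of $\ell^*(m)$.
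\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:tight}]
\emph{Five agents.} The outer search is that of~\cite{FHLT}. At $\ell^*(m)$, let $G$ be the gap between $Q_1$ and $Q_2$, and let $G'$ be the gap between $Q_3$ and $Q_4$. Define
\[ \psi(m)=\max_i\Big(v_i(G')-\max\{v_i(G),v_i(Q_1),\dots,v_i(Q_4)\}\Big). \]
Robustness forces $\ell^*(0)=\ell^*(1)=0$, so $\psi(0)>0>\psi(1)$. The function $\psi$ is $O(\gamma^{-3})$-Lipschitz, and Lemma~\ref{lem:inner} evaluates it with error $O(\delta)$. Let $\delta$ be a sufficiently small constant multiple of $\gamma$. Bisection finds $m$ with $|\psi(m)|=O(\delta)$ using $O(\log(1/\eps))$ evaluations.

The agent attaining the maximum values $G'$ at $\gamma/6-O(\delta)>0$ or more. So $G'$ has positive length, and by maximality $G$ has length zero. Give $G'$ to this agent, and assign the other pieces by robustness. The envy is $O(\delta)$. It stays $O(\delta)$ at the cuts $(\ell_1,m,m+\ell_3,1-\ell_4)$ given by the approximate tuple, and~\eqref{eq:genuine} shows that these cuts are in order. The total cost is $O(\log^2(1/\eps))$.

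\emph{Four agents.} Apply Lemma~\ref{lem:pad}.

\emph{Three agents.} For cuts $x=(x_1,x_2)$, let
\[ \varphi(x)=\operatorname*{median}_i\big(v_i(P_1)-v_i(P_3)\big),\qquad
\psi(x)=\max_i\big(v_i(P_2)-\max\{v_i(P_1),v_i(P_3)\}\big). \]
The function $\varphi$ increases in each coordinate at a rate in $[\gamma,1]$. The function $\psi$ strictly decreases in $x_1$ and strictly increases in $x_2$. The curve $\varphi=0$ runs from $(0,1)$, where $\psi>0$, to the diagonal, where $\psi<0$. So there is a common zero $x^*$. It is envy-free: an agent attaining the maximum takes $P_2$, and the median condition lets the other two share $P_1$ and $P_3$.

Maintain a rectangle containing $x^*$, and query its centre $z$. If $\varphi(z)\ge0$ and $\psi(z)\ge0$, then $x_2^*\le z_2$. Indeed, if $x_2^*>z_2$, then $x_1^*\ge z_1$ gives $\varphi(x^*)>0$, and $x_1^*\le z_1$ gives $\psi(x^*)>0$. Similarly, the signs $(-,-)$, $(+,-)$ and $(-,+)$ give $x_2^*\ge z_2$, $x_1^*\le z_1$ and $x_1^*\ge z_1$ respectively.

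After $O(\log(1/\eta))$ steps, one coordinate is known within $\eta$. Bisection on $\varphi$ then gives the other within $O(\eta/\gamma)$. Take $\eta$ to be a small constant multiple of $\gamma^2$.

\emph{Two agents.} Apply Lemma~\ref{lem:pad} to the three-agent algorithm.
\end{proof}

\section{A Matching Lower Bound}

It remains to prove the lower bounds in Theorem~\ref{thm:tight}. The main case is four agents. We use the cake $[0,800]$ and rescale at the end.

Let $N$ be a large even integer, and let $M=10^4N^2$. The hidden data are independent and uniform: integers $z_i\in[N]$ for $i\in\ZZ$, and an index $i^*\in\{-N/2,\dots,N/2-1\}$. Call $[i/N,(i+1)/N)$ \emph{cell $i$}.

Let $\zeta$ be the piecewise linear function interpolating $\zeta(i/N)=i/N+z_i/(2N^2)$. Its slopes lie in $[1/2,3/2]$, and $0\le\zeta(s)-s\le1/(2N)$. Let $\theta$ equal $1$ to the left of cell $i^*$ and $-1$ to its right, and interpolate linearly across that cell. Put $u(s,y)=M(y-\zeta(s))$, and write $\clip{r}$ for $r$ truncated to $[-10,10]$.

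There are two agents of type $A$ and two of type $B$. For each type, define four functions:
\[
\begin{array}{c|cccc}
 & g_1 & g_2(s,y) & g_3(y,t) & g_4\\ \hline
A & 0 & \clip{2s-y+u(s,y)} & \clip{y-u(t,y)+\theta(t)} & -2\\
B & -2 & \clip{-y+u(s,y)-\theta(s)} & \clip{y-2t-u(t,y)} & 0
\end{array}
\]
Each is nonincreasing in its first argument and nondecreasing in its second. Let $c_j=200j$. Let $\chi$ equal $1$ on $[-25,25]$, vanish outside $[-50,50]$, and be linear in between. The valuation of each type is
\[ v(a,b)=b-a+\sum_{j=1}^4\chi(a-c_{j-1})\,\chi(b-c_j)\,g_j(a-c_{j-1},\,b-c_j). \]
The four summands have disjoint supports, all away from the diagonal. Since $|g_j\chi'|\le0.4$, the valuations are monotone. They are $O(M)$-Lipschitz.

\begin{lemma}\label{lem:decode}
In any allocation with envy at most $0.01$, the first cut is $c_1+s$ with $s$ in cell $i^*$.
\end{lemma}

\begin{proof}
Write the cuts as $c_1+s$, $c_2+y$ and $c_3+t$. Values differ from lengths by at most $10$, so the four lengths differ by at most $20.01$. Hence $|s|,|y|,|t|\le21$, and the relevant cutoffs equal $1$.

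Subtract $200$ from all values. The end pieces $(P_1,P_4)$ are worth $(s,-t-2)$ to type $A$ and $(s-2,-t)$ to type $B$. Both have owners, so $|s+t|\le2.01$.

Let $\alpha=u(s,y)$ and $\beta=-u(t,y)$, so that $\alpha+\beta=M(\zeta(t)-\zeta(s))$. If $\alpha\ge80$, then $P_2$ is worth at least $9$ to everyone. If $\alpha\le-80$, it is worth at most $-9$ to everyone. The same holds for $\beta$ and $P_3$.

If $t-s>1/2$, some middle piece is worth at least $9$. The owners of the end pieces then force $s>8$ and $t<-8$, a contradiction. If $s-t>1/2$, some middle piece is worth at most $-9$. Its owner forces $s<-6$ and $t>6$, again a contradiction. Thus $|s|,|t|<1.3$.

Each middle piece is now worth at most $1.31$ to the owner of $P_1$, and at least $-1.31$ to its own owner. So $|\alpha|,|\beta|<80$, which gives $|s-t|\le320/M$. For large $N$, the quantities $|y-s|$, $|y-t|$, $|s-t|$ and $|\theta(s)-\theta(t)|$ are all at most $0.01$.

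For each middle piece, the arguments of the two truncations differ by at most $3.6$. By the bounds just obtained, both lie in $[-5,5]$. No truncation is active, and the values are
\[
\begin{array}{c|cccc}
 & P_1 & P_2 & P_3 & P_4\\ \hline
A & s & s+\alpha & t+\beta+\theta(t) & -t-2\\
B & s-2 & -s+\alpha-\theta(s) & -t+\beta & -t
\end{array}
\]

Suppose $\theta(s)=1$. Then $s\le1/2$, so type $B$ cannot own $P_1$. Its owner has type $A$, which gives $\alpha\le0.01$ and $\beta\le-0.97$. Both agents of type $B$ then prefer $P_4$ to every other piece by more than $0.9$. This is impossible.

Suppose $\theta(s)=-1$. Then $s\ge-1/2$, so $P_4$ has an owner of type $B$. This gives $\beta\le0.01$ and $\alpha\le-0.98$. Both agents of type $A$ then prefer $P_1$ to every other piece by more than $0.9$, which is also impossible.
\end{proof}

\begin{lemma}\label{lem:hard}
A deterministic algorithm making $T\le(\log N)^2/10$ queries identifies $i^*$ with probability $o(1)$.
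\end{lemma}

\begin{proof}
A query is \emph{irrelevant} unless it lies in the support of the second or third summand. A relevant query concerns one value $u(s,y)$ with $|s|,|y|\le50$, where $s$ stands for $t$ in the third summand. If $|u(s,y)|\ge200$, the sign of $u$ determines the answer.

Otherwise, call the query a \emph{hit} in the cell $i$ containing $s$. Its answer is determined by $z_i$, $z_{i+1}$ and the sign of $i-i^*$. A hit is \emph{fresh} if there was no earlier hit in cells $i-1$, $i$ or $i+1$. Let $k=\lfloor(\log N)/2\rfloor$.

We first show that $k$ fresh hits are unlikely. Fix $i^*$. Describe a run by a word over five letters: irrelevant, positive, negative, fresh hit, and other hit. Fix a word with at least $k$ fresh hits. Simulate the algorithm, answering the non-hits as the word dictates and exposing $z_i,z_{i+1}$ only at the hits. Abort if the cells queried are inconsistent with the word. If the word is the true one, this simulation is the true run.

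At a position marked fresh, both $z_i$ and $z_{i+1}$ are unexposed. Changing the one nearer to $s$ by one changes $u(s,y)$ by at least $M/(4N^2)>400$. So the query really is a hit with conditional probability at most $1/N$. The word therefore has probability at most $N^{-k}$. The probability of $k$ or more fresh hits is at most $5^TN^{-k}=o(1)$.

Now fix all the $z_i$ instead. Every hit lies within $T$ cells of a fresh hit made no later. So, until a fresh hit comes within $T$ cells of $i^*$, the run is determined by the side on which $i^*$ lies at each fresh hit. There are at most $2^{k+1}$ such histories with fewer than $k$ fresh hits. Each accounts for at most $2T+1$ values of $i^*$ near its next fresh hit, or for one output. The algorithm thus succeeds with fewer than $k$ fresh hits for at most $2^{k+1}(2T+1)=o(N)$ values of $i^*$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:tight}]
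Rescale the cake to $[0,1]$ and the valuations to be $1$-Lipschitz. The tolerance $0.01$ becomes $\eps=\Theta(N^{-2})$. Lemmas~\ref{lem:decode} and~\ref{lem:hard}, with Yao's principle, give $\Omega(\log^2(1/\eps))$ for four agents. Lemma~\ref{lem:pad} transfers the bound to five.

For two agents, give both the same additive valuation, with density $1$ on a random one of $N$ equal cells and $0$ elsewhere. For $\eps=1/(4N)$, the cut must lie inside that cell. Each query has $O(1)$ possible answers, so $\Omega(\log N)$ queries are needed. Lemma~\ref{lem:pad} transfers this bound to three agents.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ara95} E. Aragones. A derivation of the money Rawlsian solution. \emph{Social Choice and Welfare}, 1995.
\bibitem{BN} S. Br\^anzei and N. Nisan. The query complexity of cake cutting. \emph{NeurIPS}, 2022.
\bibitem{BZ74} M. Burnashev and K. Zigangirov. An interval estimation problem for controlled observations. \emph{Problems of Information Transmission}, 1974.
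\bibitem{DQS} X. Deng, Q. Qi and A. Saberi. Algorithmic solutions for envy-free cake cutting. \emph{Operations Research}, 2012.
\bibitem{EPRY} K. Etessami, C. Papadimitriou, A. Rubinstein and M. Yannakakis. Tarski's theorem, supermodular games, and the complexity of equilibria. \emph{ITCS}, 2020.
\bibitem{FHLT} A. Filos-Ratsikas, A. Hollender, M. Latifian and G. Tyrovolas. Envy-free cake-cutting for five agents. arXiv:2611.33149, 2026.
\bibitem{HS19} D. Halpern and N. Shah. Fair division with subsidy. \emph{SAGT}, 2019.
\bibitem{HR} A. Hollender and A. Rubinstein. Envy-free cake-cutting for four agents. \emph{Journal of the ACM}, 2025.
\bibitem{Kea79} B. Kearfott. An efficient degree-computation method for a generalized method of bisection. \emph{Numerische Mathematik}, 1979.
\bibitem{Leo83} H. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{Journal of Political Economy}, 1983.
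\bibitem{MS} S. Mackenzie and M. Suzuki. Nearly settling the complexity of connected $\eps$-envy-free cake cutting. arXiv:2611.20890, 2026.
\bibitem{Str80} W. Stromquist. How to cut a cake fairly. \emph{American Mathematical Monthly}, 1980.
\bibitem{Str08} W. Stromquist. Envy-free cake divisions cannot be found by finite protocols. \emph{Electronic Journal of Combinatorics}, 2008.
\bibitem{Su99} F. Su. Rental harmony: Sperner's lemma in fair division. \emph{American Mathematical Monthly}, 1999.
\bibitem{Woo80} D. Woodall. Dividing a cake fairly. \emph{Journal of Mathematical Analysis and Applications}, 1980.
\end{thebibliography}
\end{document}
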